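\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\M}{{\mathfrak{M}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\Hilbert}{{\mathscr{H}}}
\newcommand{\Std}{{\mathscr{K}}}
\newcommand{\Cone}{{\mathscr{P}}}
\newcommand{\ball}[1]{{\mathfrak{b}\left({#1}\right)}}
\newcommand{\sa}[1]{{\mathfrak{sa}\left({#1}\right)}}
\newcommand{\dom}[1]{{\operatorname{dom}({#1})}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rk}[3]{{\mathrm{rk}_{#1}\left({#2}\middle\vert{#3}\right)}}
\newcommand{\inner}[2]{{\left\langle{#1},{#2}\right\rangle}}
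\newcommand{\propinquity}[1]{{\mathsf{\Lambda}^\ast_{#1}}}
\newcommand{\Jordan}[2]{{{#1}\circ{#2}}}
\newcommand{\Lie}[2]{{\left\{{#1},{#2}\right\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A Nuclearity Theorem for Quantum Metric Spaces]{A Nuclearity Theorem for Quantum Compact Metric Spaces of Finite Metric Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the C*-algebra of a Leibniz quantum compact metric space of finite metric dimension is nuclear. The Leibniz inequality may be replaced by any subquadratic quasi-Leibniz inequality, but not by a quadratic one. Our theorem follows from a criterion for injectivity which is valid for von Neumann algebras of any type. The same method shows that a von Neumann algebra on a separable Hilbert space is hyperfinite if and only if it is generated by a finitely summable spectral triple, and that Schatten class perturbations of block diagonal operators always generate a hyperfinite algebra. As applications, we show that limits for the dual Gromov-Hausdorff propinquity under a uniform dimension bound are nuclear, and that in finite metric dimension, the hypothesis of Latr\'emoli\`ere's approximation theorem is necessary.
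\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A quantum compact metric space \cite{Connes89,Rieffel98a} is a unital C*-algebra endowed with an analogue of the Lipschitz seminorm, called a Lip-norm. The Leibniz inequality is the only axiom which relates a Lip-norm to the multiplication, and the dual Gromov-Hausdorff propinquity \cite{Latremoliere13b} was built so as to retain it. In this paper, we prove that this inequality lets the metric structure impose amenability: the C*-algebra of a Leibniz quantum compact metric space of finite metric dimension is nuclear, and the von Neumann algebra generated by a finitely summable spectral triple is hyperfinite.

Our starting point is the work of Latr\'emoli\`ere \cite{Latremoliere15}, whose version of Gromov's compactness theorem applies to limits of finite dimensional C*-algebras. To produce such limits, he assumes that the underlying C*-algebra is nuclear and quasi-diagonal, or more generally pseudo-diagonal, and he converts the resulting topological approximations into metric ones. We ask whether one may go the other way, and derive nuclearity from the metric. A model for such a result is the following theorem of Kirchberg and Vaillant \cite{Kirchberg92}, which answered a question of Voiculescu \cite{Voiculescu90}:

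\begin{theorem}[Kirchberg--Vaillant]\label{KV-thm}
Let $\A$ be a unital C*-algebra, and let $(V_n)_{n\in\N}$ be an increasing sequence of finite dimensional self-adjoint subspaces of $\A$, containing the unit and with dense union. The algebra $\A$ is nuclear as soon as:
\begin{enumerate}
\item $V_n V_m\subseteq V_{n+m}$ for all $n,m\in\N$,
\item $\lim_{n\rightarrow\infty}\frac{1}{n}\log\dim V_n = 0$.
\end{enumerate}
\end{theorem}

A Lip-norm does not come with such a filtration. What it provides, for each $\varepsilon>0$, is a finite dimensional subspace which contains its unit ball \emph{up to an error $\varepsilon$}. Kerr \cite{Kerr03} defined the metric dimension as, informally, the least $d$ such that subspaces of dimension $\varepsilon^{-d}$ suffice. He proved that it is the upper box dimension for a classical compact metric space, and he computed it for quantum tori and UHF algebras; see \cite{Chattopadhyay26} for recent work. The proof of Theorem (\ref{KV-thm}) compares tensor norms on a finite dimensional subspace, at a cost which is a power of its dimension. In the metric setting, this cost may be far larger than $\varepsilon^{-1}$, and the error is not controlled at the level of matrices.

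The same question arises for spectral triples. Connes proved in \cite{Connes89} that a finitely summable spectral triple gives rise to a tracial state, and that the reduced C*-algebra of a non-amenable group carries no such triple. Voiculescu \cite{Voiculescu90} related this phenomenon to quasicentral approximate units for normed ideals. The trace so obtained is a limit at infinity. It need not be normal on the von Neumann algebra generated by the triple, which can be of type III \cite{Christensen06}. Cipriani and Sauvageot \cite{Cipriani17} obtained injectivity from subexponential growth of the spectrum of a Dirichlet form, a setting in which a completely positive semigroup is part of the data.

We assume no trace, no positive maps, and no smoothness beyond the Lipschitz condition. Our main results are as follows.
\begin{enumerate}
\item The C*-algebra of a Leibniz quantum compact metric space of finite metric dimension is nuclear, and so is every C*-subalgebra generated by Lipschitz elements. See Theorem (\ref{nuclear-thm}) and Corollary (\ref{subalgebra-cor}). The dimension bound is only needed along one sequence of scales.
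\item A von Neumann algebra on a separable Hilbert space is injective if and only if it is generated by a finitely summable spectral triple. See Theorem (\ref{characterization-thm}).
\item If finitely many operators generate a non-injective von Neumann algebra, then their obstruction $k_p$, in the sense of Voiculescu, is infinite for all $p<\infty$. See Corollary (\ref{Schatten-cor}).
\end{enumerate}
The first result remains true for the quasi-Leibniz inequalities of \cite{Latremoliere15} whose growth exponent is less than $2$. It is false for the $(1,D)$-quasi-Leibniz inequality, however small $D>0$ may be. Thus, a departure from the Leibniz property which is harmless for the construction of the propinquity does change which C*-algebras can occur.

All these results come from one property of non-injective von Neumann algebras. We show that such an algebra contains a random contraction $u$, which is correlated with a random operator $v$ in the commutant, and such that products of independent copies of $v$ spread every vector over exponentially many directions. The correlation between the products also decays exponentially. The point is that the ratio of the rate of spreading to the rate of decay can be made arbitrarily large, and that this property is open in $u$ for the strong topology. We may thus choose $u$ to be Lipschitz, and contradict any polynomial bound on dimensions.

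We rely on Haagerup's characterization of injectivity, recalled as Theorem (\ref{Haagerup-thm}), which extends Connes' criterion for finite factors \cite{Connes76}. Balancing row and column norms by modular weights is an idea from the proofs of the operator space Grothendieck theorem \cite{Pisier02,Haagerup08}, and truncating random sums is a standard device for Khintchine inequalities \cite{Haagerup07}. Using high powers to absorb a dimension factor is the idea behind Theorem (\ref{KV-thm}).

Our paper begins with the notions of metric dimension and of subquadratic quasi-Leibniz seminorm. We then establish the above property of non-injective algebras, from which we derive our nuclearity theorem. We next apply it to limits for the dual propinquity, and we conclude with spectral triples and Schatten class perturbations.

\section{Subquadratic quasi-Leibniz seminorms and the Metric Dimension}

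We first recall the framework of \cite{Latremoliere15}.

\begin{notation}
The space of self-adjoint elements of a C*-algebra $\A$ is denoted by $\sa{\A}$. For $a,b\in\sa{\A}$, we write $\Jordan{a}{b}=\frac{1}{2}(ab+ba)$ and $\Lie{a}{b}=\frac{1}{2i}(ab-ba)$. The norm of the Schatten class of exponent $p$ is denoted by $\|\cdot\|_p$.
\end{notation}

\begin{definition}
A function $F:[0,\infty)^4\rightarrow[0,\infty)$ is \emph{permissible} when it is nondecreasing in each variable and $F(x,y,l_x,l_y)\geq x l_y+y l_x$. A seminorm $\Lip$ on a dense Jordan-Lie subalgebra $\dom{\Lip}$ of $\sa{\A}$, containing the unit, is \emph{$F$-quasi-Leibniz} when for all $a,b\in\dom{\Lip}$:
\begin{equation*}
\max\left\{\Lip(\Jordan{a}{b}),\Lip(\Lie{a}{b})\right\}\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b))\text{.}
\end{equation*}
It is \emph{$(C,D)$-quasi-Leibniz} when this holds with $F=C(x l_y+y l_x)+D l_x l_y$, and \emph{Leibniz} when it is $(1,0)$-quasi-Leibniz.

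The pair $(\A,\Lip)$ is an \emph{$F$-quasi-Leibniz quantum compact metric space} when, moreover, $\Lip$ has a closed unit ball, vanishes exactly on $\R 1$, and the metric:
\begin{equation*}
(\varphi,\psi)\longmapsto\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq 1\}
\end{equation*}
induces the weak* topology on the state space of $\A$.
\end{definition}

By Rieffel's criterion \cite{Rieffel98a}, the last condition holds if and only if the unit ball of $\Lip$ is totally bounded modulo the scalars. It implies that $\A$ is separable.

\begin{definition}
A permissible function $F$ is \emph{subquadratic} when there exist $C\geq 1$ and $\theta\in(1,2)$ such that $F(1,1,l,l)\leq C l^\theta$ for all $l\geq 1$.
\end{definition}

This covers the Leibniz inequality and all the $(C,0)$-quasi-Leibniz inequalities.

\begin{definition}\label{dimension-def}
Let $S$ be a subset of a complex normed space $E$, and let $\varepsilon>0$. We denote by $\rk{E}{S}{\varepsilon}$ the least integer $n\geq 1$, or $\infty$ if there is none, such that some subspace $X\subseteq E$ with $\dim X\leq n$ satisfies $\dist(x,X)\leq\varepsilon$ for all $x\in S$. We set:
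\begin{equation*}
\mdim_E(S)=\liminf_{\varepsilon\rightarrow 0}\frac{\log\rk{E}{S}{\varepsilon}}{\log(1/\varepsilon)}\text{.}
\end{equation*}
For a quasi-Leibniz seminorm $\Lip$ on $\A$, we write:
\begin{equation*}
\ball{\Lip}=\{a\in\dom{\Lip}:\|a\|\leq 1\text{ and }\Lip(a)\leq 1\}\text{,}
\end{equation*}
and we call $\mdim(\A,\Lip)=\mdim_\A(\ball{\Lip})$ the \emph{metric dimension} of $(\A,\Lip)$.
\end{definition}

Kerr's dimension \cite{Kerr03} uses an upper limit, so it dominates ours. We note that a linear contraction cannot increase the quantities of Definition (\ref{dimension-def}).

The quasi-Leibniz inequality enters the proof of our main theorem only through the following lemma.

\begin{lemma}\label{words-lemma}
Let $\Lip$ be an $F$-quasi-Leibniz seminorm on $\A$, with $F$ subquadratic. Then $\mathcal{A}=\dom{\Lip}+i\,\dom{\Lip}$ is a dense *-subalgebra of $\A$. For each finite set $G$ of contractions in $\mathcal{A}$, there exist numbers $R_n\geq 1$, with $\lim_{n\rightarrow\infty}R_n^{1/n}=1$, such that every product of at most $n$ elements of $G$ lies in $R_n\left(\ball{\Lip}+i\,\ball{\Lip}\right)$.
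\end{lemma}

\begin{proof}
Since $ab=\Jordan{a}{b}+i\Lie{a}{b}$ for $a,b\in\sa{\A}$, the real and imaginary parts of a product $xy$ are each a signed sum of four Jordan or Lie products of real and imaginary parts of $x$ and $y$. Thus $\mathcal{A}$ is an algebra, whether or not $F$ is subquadratic.

Let $\ell(x)=(4C)^{1/(\theta-1)}\max\{1,\Lip(\Re x),\Lip(\Im x)\}$ for $x\in\mathcal{A}$. For any two contractions $x,y\in\mathcal{A}$, we obtain:
\begin{equation*}
\ell(xy)\leq\max\{\ell(x),\ell(y)\}^\theta\text{.}
\end{equation*}
Let $R$ be the maximum of $\ell$ on $G\cup\{1\}$. By induction, $\ell\leq R^{\theta^k}$ on all products of at most $2^k$ elements of $G$. We may take $R_n=R^{\theta^k}$ with $k=\lceil\log_2 n\rceil$, and $\theta^k/n$ tends to $0$ since $\theta<2$.
\end{proof}

\section{A Spectral Gap for non-injective von Neumann algebras}

In this section, $\M$ is a von Neumann algebra with separable predual, acting in standard form on a Hilbert space $\Std$, with conjugation $J$ and self-dual cone $\Cone$. We refer to \cite[Chapter IX]{Takesaki} for the following facts. We have $J\M J=\M'$, and $xJxJ\,\Cone\subseteq\Cone$ for all $x\in\M$. The vectors fixed by $J$ are exactly the differences of two orthogonal vectors of $\Cone$. The cyclic and separating vectors in $\Cone$ are dense in $\Cone$, and $J$ is the modular conjugation of each of them.

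\begin{notation}
For a finite family $x=(x_i)_{i\in I}$ in $\M$, we define:
\begin{equation*}
T_x=\sum_{i\in I}x_iJx_iJ\quad\text{and}\quad\Phi_x:Y\longmapsto\sum_{i\in I}x_iYx_i^\ast\text{,}
\end{equation*}
where $T_x$ acts on $\Std$, and $\Phi_x$ acts on the Hilbert space of Hilbert--Schmidt operators on $\Std$. Thus $\|\Phi_x\|$ is the minimal tensor norm of $\sum_i x_i\otimes\overline{x_i}$.
\end{notation}

Write $xy=(x_iy_j)_{i,j}$ and $x^\ast=(x_i^\ast)_i$. Then $T_{xy}=T_xT_y$ and $T_{x^\ast}=T_x^\ast$, and the same holds for $\Phi$. We call $x$ \emph{symmetric} when $x^\ast$ is a rearrangement of $x$. If we replace a symmetric family by the family of its real and imaginary parts, then $T_x$, $\Phi_x$ and $\sum_i x_i^\ast x_i$ are unchanged.

The following theorem is due to Haagerup. Its proof is published in \cite[Chapter 23]{Pisier20}; see also the appendix of \cite{Bannon20}.

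\begin{theorem}[Haagerup]\label{Haagerup-thm}
If $\|T_x\|\leq\|\Phi_x\|$ for every finite family $x$ in $\M$, then $\M$ is injective.
\end{theorem}

We shall also use a standard description of these two norms.

\begin{lemma}\label{seminorm-lemma}
There is a set $\mathcal{Q}$ of seminorms on $\M$, each given by a semi-inner product and strong* continuous on bounded sets, such that for every finite family $x$:
\begin{equation*}
\|T_x\|=\sup_{q\in\mathcal{Q}}\sum_{i}q(x_i)^2\text{.}
\end{equation*}
The same holds for $\|\Phi_x\|$, with another set of seminorms. In particular, neither quantity increases when we pass to a subfamily.
\end{lemma}

\begin{proof}
Since $T_x$ commutes with $J$, its norm may be computed on vectors fixed by $J$. If $\zeta=\zeta_+-\zeta_-$ and $\eta=\eta_+-\eta_-$ are orthogonal decompositions in $\Cone$, then:
\begin{equation*}
|\inner{T_x\zeta}{\eta}|\leq\inner{T_x(\zeta_++\zeta_-)}{\eta_++\eta_-}\text{.}
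\end{equation*}
So $\|T_x\|$ is the supremum of $\inner{T_x\zeta}{\eta}$ over unit vectors $\zeta,\eta\in\Cone$. For such vectors, the sesquilinear form $(a,b)\mapsto\inner{aJbJ\zeta}{\eta}$ is positive, and its seminorm satisfies $q(a)^2\leq\|a\zeta\|\|a^\ast\eta\|$. The same argument applies to $\Phi_x$, which is the operator $T_x$ for the standard form of the algebra of all bounded operators on $\Std$.
\end{proof}

Theorem (\ref{Haagerup-thm}) gives no control on the norms of the $x_i$, nor on their number. The main result of this section provides a witness to non-injectivity which is an average of contractions.

\begin{theorem}\label{gap-thm}
Assume that $\M$ is not injective. Let $\mathcal{A}$ be a weakly dense *-subalgebra of $\M$, and let $N>0$. There exist self-adjoint contractions $u_1,\ldots,u_m\in\mathcal{A}$ and self-adjoint operators $v_1,\ldots,v_m\in\M'$ such that:
\begin{enumerate}
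\item $\frac{1}{m}\sum_{j=1}^m v_j^2\leq 1$,
\item the norm $\gamma$ of the map $Y\mapsto\frac{1}{m}\sum_{j=1}^m v_jYv_j$ on the Hilbert--Schmidt operators satisfies:
\begin{equation*}
\gamma<\left\|\frac{1}{m}\sum_{j=1}^m u_jv_j\right\|^N\text{.}
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
We first fix some universal constants. Let $f$ be a smooth, real, even function supported in $[-1,1]$ with $\sum_{k\in\Z}f(s-k)^2=1$ for all $s\in\R$. Write $f(s)=\int_\R g(t)e^{ist}\,dt$, where $g$ is a real Schwartz function. Choose $c_0\geq 1$ such that:
\begin{equation*}
2\pi\sum_{l\in\Z}|g(t+2\pi l)|\leq c_0\quad\text{for all }t\in\R\text{,}
\end{equation*}
and set $c_1=512\,c_0^4$ and $c=\frac{1}{4c_1}$.

\begin{step}
We choose a family with a very small ratio in Theorem (\ref{Haagerup-thm}), and a state adapted to it.
\end{step}

By Theorem (\ref{Haagerup-thm}), some family $x$ satisfies $\|\Phi_x\|<\|T_x\|$. Replacing $x$ by the symmetric family $x^\ast x$ squares both numbers and makes $T_x$ a positive operator. We repeat this operation, rescale, and take real and imaginary parts. We obtain a family $x=(x_i)_{i\in I}$ of self-adjoint elements with:
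\begin{equation}\label{rho-eq}
T_x\geq 0\text{,}\quad\|T_x\|=1\quad\text{and}\quad\rho:=\|\Phi_x\|<\left(\frac{c}{4}\right)^{2N}\text{.}
\end{equation}
By the proof of Lemma (\ref{seminorm-lemma}) and the Cauchy--Schwarz inequality for $T_x$, the supremum of $\inner{T_x\xi}{\xi}$ over unit vectors $\xi\in\Cone$ is $1$. We fix a cyclic and separating unit vector $\xi\in\Cone$ with $\inner{T_x\xi}{\xi}>\frac{1}{2}$. Let $\Delta$ be its modular operator, and let $\sigma_t(a)=\Delta^{it}a\Delta^{-it}$. Since $a^\ast\xi=J\Delta^{1/2}a\xi$, we have for all $a\in\M$:
\begin{equation}\label{selfpolar-eq}
\inner{aJaJ\xi}{\xi}=\|\Delta^{1/4}a\xi\|^2\text{.}
\end{equation}

\begin{step}
We split each $x_i$ according to its modular frequencies.
\end{step}

For $k\in\Z$, define the family $(x_{i,k})_{i\in I}$ by:
\begin{equation*}
(x_{i,k})_{i\in I}=\int_\R g(t)e^{-\sqrt{-1}\,kt}\sigma_t(x)\,dt\text{.}
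\end{equation*}
Then $x_{i,k}^\ast=x_{i,-k}$ and $x_{i,k}\xi=f(\log\Delta-k)x_i\xi$. By Equation (\ref{selfpolar-eq}) and our choice of $f$:
\begin{equation}\label{Plancherel-eq}
\sum_{i\in I}\sum_{k\in\Z}\|\Delta^{1/4}x_{i,k}\xi\|^2=\inner{T_x\xi}{\xi}\in\left(\tfrac{1}{2},1\right]\text{.}
\end{equation}
Hence there is $K\in\N$ such that the finite symmetric family $x'=(x_{i,k})_{i\in I,|k|\leq K}$ satisfies $\inner{T_{x'}\xi}{\xi}\geq\frac{1}{2}$. We claim that:
\begin{equation}\label{split-eq}
\|T_{x'}\|\leq c_0^2\quad\text{and}\quad\|\Phi_{x'}\|\leq c_0^2\rho\text{.}
\end{equation}

Indeed, $(x_{i,k})_{i\in I}$ is the $k$-th Fourier coefficient of the $2\pi$-periodic, bounded, strong* continuous function:
\begin{equation*}
\widetilde{x}(t)=2\pi\sum_{l\in\Z}g(t+2\pi l)\,\sigma_{t+2\pi l}(x)\text{.}
\end{equation*}
Since $\Delta^{it}$ commutes with $J$, we have $\|T_{\sigma_t(x)}\|=1$ for all $t$. By Lemma (\ref{seminorm-lemma}), the map $a\mapsto\|T_a\|^{1/2}$ is a norm continuous seminorm on $\M^I$, so $\|T_{\widetilde{x}(t)}\|\leq c_0^2$. For each $q\in\mathcal{Q}$, Bessel's inequality gives:
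\begin{equation*}
\sum_{i\in I}\sum_{|k|\leq K}q(x_{i,k})^2\leq\frac{1}{2\pi}\int_0^{2\pi}\sum_{i\in I}q(\widetilde{x}_i(t))^2\,dt\leq c_0^2\text{.}
\end{equation*}
This is the first inequality in (\ref{split-eq}). The second is proven in the same way, since $\|\Phi_{\sigma_t(x)}\|=\rho$ for all $t$.

\begin{step}
We compress $x'$ so as to obtain weighted bounds on rows and columns.
\end{step}

Let:
\begin{equation*}
h=\sum_{i\in I}\sum_{|k|\leq K}e^{k/2}x_{i,k}^\ast x_{i,k}\text{.}
\end{equation*}
The vector $x_{i,k}\xi$ lies in the spectral subspace on which $\Delta\geq e^{k-1}$. Thus, Equation (\ref{Plancherel-eq}) gives $\inner{h\xi}{\xi}\leq e^{1/2}\leq 2$. Let $p\in\M$ be the spectral projection of $h$ for $[0,c_1]$. Then $\|\xi-JpJ\xi\|^2=\|\xi-p\xi\|^2\leq 2/c_1$, so the vector $\xi'=pJpJ\xi$ satisfies:
\begin{equation*}
\|\xi'\|\leq 1\quad\text{and}\quad\|\xi-\xi'\|\leq 2\sqrt{2/c_1}=\frac{1}{8c_0^2}\text{.}
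\end{equation*}
By (\ref{split-eq}), it follows that $\inner{T_{x'}\xi'}{\xi'}\geq\frac{1}{2}-2c_0^2\|\xi-\xi'\|\geq\frac{1}{4}$.

Set $y_{i,k}=c_1^{-1/2}p\,x_{i,k}\,p$ for $i\in I$ and $|k|\leq K$. Then $T_y=c_1^{-1}(pJpJ)T_{x'}(pJpJ)$ is self-adjoint, and similarly $\Phi_y$ is a compression of $c_1^{-1}\Phi_{x'}$. Therefore:
\begin{equation}\label{y-eq}
\|T_y\|\geq c\quad\text{and}\quad\|\Phi_y\|\leq\rho\text{.}
\end{equation}
Moreover, as $php\leq c_1$ and $y_{i,k}^\ast=y_{i,-k}$:
\begin{equation}\label{weighted-eq}
\sum_{i,k}e^{k/2}y_{i,k}^\ast y_{i,k}\leq 1\quad\text{and}\quad\sum_{i,k}e^{-k/2}y_{i,k}y_{i,k}^\ast\leq 1\text{.}
\end{equation}

\begin{step}
We remove the weights by pairing long words of opposite frequencies.
\end{step}

Choose $n\geq 1$ such that $2nK+1\leq 2^n$. For a word $w=((i_1,k_1),\ldots,(i_n,k_n))$, write $y_w=y_{i_1,k_1}\cdots y_{i_n,k_n}$ and $k(w)=k_1+\cdots+k_n$. For $|k|\leq nK$, let $y[k]$ be the family of all $y_w$ with $k(w)=k$. Since $T_y^n=\sum_k T_{y[k]}$ and $T_y$ is self-adjoint, Inequalities (\ref{y-eq}) and Lemma (\ref{seminorm-lemma}) provide an integer $k$ with:
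\begin{equation*}
\|T_{y[k]}\|\geq\left(\frac{c}{2}\right)^n\quad\text{and}\quad\|\Phi_{y[k]}\|\leq\rho^n\text{.}
\end{equation*}
Iterating (\ref{weighted-eq}), and keeping only the words with $k(w)=k$, we also have:
\begin{equation*}
\sum_{k(w)=k}y_w^\ast y_w\leq e^{-k/2}\quad\text{and}\quad\sum_{k(w)=k}y_wy_w^\ast\leq e^{k/2}\text{.}
\end{equation*}
Consequently $\sum y_{w'}^\ast y_wy_w^\ast y_{w'}\leq 1$, where the sum runs over all $w,w'$ with $k(w)=k(w')=k$. Let $z=(z_1,\ldots,z_r)$ be the family of the real and imaginary parts of the symmetric family $y[k]^\ast y[k]$. The $z_j$ are self-adjoint, and:
\begin{equation}\label{z-eq}
\sum_{j=1}^r z_j^2\leq 1\text{,}\quad\delta:=\|T_z\|\geq\left(\frac{c}{2}\right)^{2n}\quad\text{and}\quad\|\Phi_z\|\leq\rho^{2n}\text{.}
\end{equation}

\begin{step}
We truncate a random sum of the $z_j$.
\end{step}

Let $X=\sum_j\epsilon_jz_j$, where $(\epsilon_1,\ldots,\epsilon_r)$ is uniformly distributed on $\{-1,1\}^r$, and let $v=JXJ\in\M'$. Then $\E\,v^2\leq 1$ and $\E\,Xv=T_z$. The map $Y\mapsto\E\,vYv$ is conjugate to $\Phi_z$ by the isometry $Y\mapsto JYJ$, so its norm $\gamma$ is at most $\rho^{2n}$. Now:
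\begin{equation*}
\E\,X^4=\sum_{i,j}z_i^2z_j^2+\sum_{i,j}z_iz_j^2z_i+\sum_{i,j}z_iz_jz_iz_j-2\sum_i z_i^4\leq 3\text{.}
\end{equation*}
Indeed, the first two sums are at most $1$ by (\ref{z-eq}). The third is self-adjoint, and is the product of the row $(z_iz_j)_{i,j}$ with the column $(z_iz_j)_{i,j}$, both of which are contractions.

Let $u=\chi(\delta X)$, where $\chi(t)=\max\{-1,\min\{1,t\}\}$. As $|t-\chi(t)|\leq t^2/4$ for all $t\in\R$:
\begin{equation*}
\|\E\,(\delta X-u)v\|\leq\|\E\,(\delta X-u)^2\|^{1/2}\,\|\E\,v^2\|^{1/2}\leq\frac{\sqrt{3}}{4}\delta^2\text{.}
\end{equation*}
Hence $\|\E\,uv\|\geq\delta^2/2\geq(c/4)^{4n}$. By (\ref{rho-eq}), we conclude that:
\begin{equation*}
\gamma\leq\rho^{2n}<\left(\frac{c}{4}\right)^{4nN}\leq\|\E\,uv\|^N\text{.}
\end{equation*}

Listing the $m=2^r$ values of $(u,v)$ proves our theorem for $\mathcal{A}=\M$. The general case follows from Kaplansky's density theorem, since the operator norm is lower semi-continuous for the strong topology and $\gamma$ does not depend on the $u_j$.
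\end{proof}

We now record the form in which we shall use Theorem (\ref{gap-thm}).

\begin{notation}\label{gap-notation}
Given operators as in Theorem (\ref{gap-thm}), we set $T=\frac{1}{m}\sum_j u_jv_j$, which is a nonzero self-adjoint contraction. We fix $s\in(0,\|T\|)$ with $\gamma<s^N$, and we let $Q\neq 0$ be the spectral projection of $|T|$ for $[s,1]$.

For $w=(j_1,\ldots,j_n)$ in $\{1,\ldots,m\}^n$, we write $u_w=u_{j_1}\cdots u_{j_n}$ and $v_w=v_{j_1}\cdots v_{j_n}$, and $\E_n$ denotes the average over all such $w$. For a bounded operator $Y$ on $\Std$, we set:
\begin{equation*}
\Psi_n(Y)=\E_n\,v_wYu_w\text{.}
\end{equation*}
Thus $\Psi_0(Y)=Y$ and $\Psi_n(1)=T^n$.
\end{notation}

\begin{lemma}\label{decay-lemma}
With Notation (\ref{gap-notation}), we have for all $n\in\N$:
\begin{enumerate}
\item $\|\E_n\,v_w\zeta_w\|\leq\max_w\|\zeta_w\|$ for every family of vectors $(\zeta_w)_w$ in $\Std$,
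\item $\|\Psi_n(Y)\|\leq\gamma^{n/p}\|Y\|_p$ for every finite rank operator $Y$ and all $p\in[2,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a unit vector, let $P_\eta$ be the projection onto $\C\eta$, and let $\omega=\E_n\,v_w^\ast P_\eta v_w$. The positive operator $\omega$ is obtained by applying $n$ times to $P_\eta$ the map in Assertion (2) of Theorem (\ref{gap-thm}). Hence $\|\omega\|\leq\|\omega\|_2\leq\gamma^n$, while $\Tr(\omega)\leq 1$ by Assertion (1) of that theorem. For any bounded operator $Y$:
\begin{equation*}
|\inner{\E_n\,v_wY\zeta_w}{\eta}|\leq\max_w\|\zeta_w\|\;\E_n\|Y^\ast v_w^\ast\eta\|\leq\max_w\|\zeta_w\|\,\Tr(YY^\ast\omega)^{1/2}\text{.}
\end{equation*}
Taking $Y=1$ proves (1). For (2), take $\zeta_w=u_w\zeta$ for a unit vector $\zeta$. If $\frac{1}{q}=1-\frac{2}{p}$, then H\"older's inequality gives:
\begin{equation*}
\Tr(YY^\ast\omega)\leq\|Y\|_p^2\,\|\omega\|_q\leq\|Y\|_p^2\,\|\omega\|^{2/p}\leq\|Y\|_p^2\,\gamma^{2n/p}\text{.}\qedhere
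\end{equation*}
\end{proof}

\begin{remark}\label{intertwiner-rmk}
Suppose that $\M$ is given as a von Neumann algebra on another Hilbert space $\Hilbert$. As an $\M$-module, $\Std$ embeds in a multiple of $\Hilbert$ \cite[Theorem IV.5.5]{Takesaki}. So the ranges of the $\M$-linear contractions $S:\Hilbert\rightarrow\Std$ span a dense subspace of $\Std$. In particular, one of them satisfies $QS\neq 0$.
\end{remark}

\section{A Nuclearity Theorem}

We begin with a result about a single representation, in which approximations are only required in the norm of the Hilbert space.

\begin{theorem}\label{injective-thm}
Let $F$ be a subquadratic permissible function, let $\Lip$ be an $F$-quasi-Leibniz seminorm on a unital C*-algebra $\A$, and let $\pi$ be a unital representation of $\A$ on a separable Hilbert space $\Hilbert$. Assume that there exist $d<\infty$ and $\Xi\subseteq\Hilbert$ such that:
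\begin{enumerate}
\item $\pi(\A)\Xi$ spans a dense subspace of $\Hilbert$,
\item $\mdim_\Hilbert\left(\pi(\ball{\Lip})\xi\right)<d$ for all $\xi\in\Xi$.
\end{enumerate}
Then $\pi(\A)''$ is injective.
\end{theorem}

\begin{proof}
Assume that $\M=\pi(\A)''$ is not injective. We apply Theorem (\ref{gap-thm}) to the subalgebra $\pi(\A)$, with $N=2d+4$. Each $u_j$ lifts to a self-adjoint contraction $a_j\in\A$. Since the inequality in Theorem (\ref{gap-thm}) is strict, a small perturbation lets us assume that $a_j\in\dom{\Lip}$. We now adopt Notation (\ref{gap-notation}), and we write $a_w=a_{j_1}\cdots a_{j_n}$.

Let $S:\Hilbert\rightarrow\Std$ be given by Remark (\ref{intertwiner-rmk}). By Assumption (1), there exist $\xi\in\Xi$ and a contraction $b\in\dom{\Lip}$ such that the vector $\zeta=S\pi(b)\xi$ satisfies $Q\zeta\neq 0$. Let $(R_n)_{n\in\N}$ be given by Lemma (\ref{words-lemma}) for $G=\{a_1,\ldots,a_m,b\}$.

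By Assumption (2), there are arbitrarily small $\varepsilon\in(0,1)$ for which some subspace $X\subseteq\Hilbert$, with $\dim X\leq\varepsilon^{-d}$, is within $\varepsilon$ of every point of $\pi(\ball{\Lip})\xi$. For such an $\varepsilon$, let $P$ be the orthogonal projection of $\Std$ onto $SX$, and let $n\in\N$ be defined by:
\begin{equation*}
s^{2n+2}<\varepsilon\leq s^{2n}\text{.}
\end{equation*}
For each word $w$ of length $n$, we have $u_w\zeta=S\pi(a_wb)\xi$, and thus:
\begin{equation*}
\|(1-P)u_w\zeta\|\leq 2R_{n+1}\varepsilon\text{.}
\end{equation*}
Now, $T^n\zeta=\Psi_n(P)\zeta+\E_n\,v_w(1-P)u_w\zeta$. Since $\|P\|_2\leq\varepsilon^{-d/2}$, Lemma (\ref{decay-lemma}) yields:
\begin{equation*}
s^n\|Q\zeta\|\leq\|T^n\zeta\|\leq\gamma^{n/2}\varepsilon^{-d/2}\|\zeta\|+2R_{n+1}\varepsilon\text{.}
\end{equation*}
As $\gamma^{n/2}\leq s^{(d+2)n}$ and $\varepsilon^{-d/2}\leq s^{-d(n+1)}$, we obtain:
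\begin{equation*}
\|Q\zeta\|\leq s^n\left(s^{-d}\|\zeta\|+2R_{n+1}\right)\text{.}
\end{equation*}
This holds for arbitrarily large $n$. Since $s<1$ and $R_n^{1/n}$ tends to $1$, we get $Q\zeta=0$, which is a contradiction.
\end{proof}

We thus obtain our main theorem.

\begin{theorem}\label{nuclear-thm}
Let $F$ be a subquadratic permissible function. If $(\A,\Lip)$ is an $F$-quasi-Leibniz quantum compact metric space with $\mdim(\A,\Lip)<\infty$, then $\A$ is nuclear.

More generally, a separable unital C*-algebra $\A$ is nuclear if it has an $F$-quasi-Leibniz seminorm $\Lip$ such that $\mdim_\B(\ball{\Lip})<\infty$ for some C*-algebra $\B$ which contains $\A$ unitally.
\end{theorem}

\begin{proof}
It suffices to prove the second assertion. Let $\mu$ be a state of $\A$. Extend it to a state of $\B$, with GNS representation $\pi$ and cyclic vector $\xi$. The closure $\Hilbert$ of $\pi(\A)\xi$ is separable, and carries the GNS representation $\pi_\mu$ of $\A$. Let $P$ be the projection onto $\Hilbert$. The linear contraction $b\in\B\mapsto P\pi(b)\xi$ maps $\ball{\Lip}$ onto $\pi_\mu(\ball{\Lip})\xi$. Hence Theorem (\ref{injective-thm}) applies with $\Xi=\{\xi\}$, and $\pi_\mu(\A)''$ is injective.

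By the theorems of Connes \cite{Connes76} and of Choi and Effros \cite{Choi76}, a separable C*-algebra is nuclear when all its cyclic representations generate injective von Neumann algebras.
\end{proof}

\begin{corollary}\label{subalgebra-cor}
Let $(\A,\Lip)$ be an $F$-quasi-Leibniz quantum compact metric space of finite metric dimension, with $F$ subquadratic. Every C*-subalgebra of $\A$ generated by a subset of $\dom{\Lip}$ is nuclear.
\end{corollary}

\begin{proof}
Adjoining the unit does not affect nuclearity. By Lemma (\ref{words-lemma}), the restriction of $\Lip$ to the resulting subalgebra is densely defined. We apply the second assertion of Theorem (\ref{nuclear-thm}), with $\A$ as the ambient algebra.
\end{proof}

\begin{remark}
Let $\A$ be a quantum $k$-torus with dual action $\alpha$, and let $\beta\in(0,1)$. The seminorm $\Lip(a)=\sup_{z\neq 1}\|\alpha_z(a)-a\|/\dist(z,1)^\beta$ is a Leibniz Lip-norm \cite{Rieffel98a}. The Fej\'er means of order $n$ have rank at most $(2n+1)^k$ and approximate the identity on $\ball{\Lip}$ within $O(n^{-\beta})$, so $\mdim(\A,\Lip)\leq k/\beta$. Thus, finitely many H\"older elements of a quantum torus always generate a nuclear C*-algebra. In contrast, every C*-algebra which is not of type I contains a non-nuclear C*-subalgebra \cite{Blackadar85}.
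\end{remark}

The exponent $2$ in our hypothesis on $F$ cannot be allowed.

\begin{proposition}
For every $D>0$, there is a $(1,D)$-quasi-Leibniz quantum compact metric space $(\A,\Lip)$ with $\mdim(\A,\Lip)\leq 1$ such that $\A$ is not nuclear.
\end{proposition}

\begin{proof}
Let $\A$ be the reduced C*-algebra of the free group on two generators. Let $|g|$ be the word length of $g$, and let $\widehat{a}(g)$ be the Fourier coefficients of $a\in\A$. Set:
\begin{equation*}
\Lip(a)=\frac{1}{D}\sum_{g\neq e}3^{|g|}\,|\widehat{a}(g)|\text{.}
\end{equation*}
This seminorm is lower semi-continuous, densely defined, and vanishes only on the scalars. As $3^{|gh|}\leq 3^{|g|}3^{|h|}$, we have:
\begin{equation*}
\Lip(ab)\leq|\widehat{a}(e)|\Lip(b)+|\widehat{b}(e)|\Lip(a)+D\Lip(a)\Lip(b)\text{,}
\end{equation*}
so its restriction to $\sa{\A}$ is $(1,D)$-quasi-Leibniz. Its unit ball is bounded modulo the scalars, and lies within $D3^{-n}$ of the span of the group elements of length at most $n$, of which there are fewer than $2\cdot 3^n$. We conclude with Rieffel's criterion.
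\end{proof}

\section{Limits and Finite Dimensional Approximations for the dual propinquity}

We recall from \cite{Latremoliere15} that an \emph{$F$-tunnel} between two $F$-quasi-Leibniz quantum compact metric spaces is a third such space $(\D,\Lip_\D)$, together with *-epimorphisms from $\D$ onto both C*-algebras, for which the two given Lip-norms are the quotients of $\Lip_\D$. Its \emph{extent} is the least $\chi$ such that each of the two state spaces is $\chi$-dense in the state space of $\D$. The \emph{dual propinquity} $\propinquity{F}$ is the infimum of these extents.

\begin{lemma}\label{ultraproduct-lemma}
Let $F$ be permissible, and let $(\A_n,\Lip_n)_{n\in\N}$ converge to $(\A,\Lip)$ for $\propinquity{F}$. Let $\B$ be the ultraproduct of the $\A_n$ along a free ultrafilter. There is a unital *-monomorphism $\A\hookrightarrow\B$ under which each element of $\ball{\Lip}$ is represented by a sequence $(b_n)_{n\in\N}$ with $b_n\in\ball{\Lip_n}$.
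\end{lemma}

\begin{proof}
Choose $F$-tunnels $(\D_n,\Lip_{\D_n})$, with epimorphisms $\pi_n$ onto $\A$ and $\rho_n$ onto $\A_n$, whose extents $\chi_n$ tend to $0$. Evaluating on states, we see that for all $x\in\dom{\Lip_{\D_n}}$, both $\|\pi_n(x)\|$ and $\|\rho_n(x)\|$ lie between $\|x\|-\chi_n\Lip_{\D_n}(x)$ and $\|x\|$.

Consider the bounded sequences $(x_n)_{n\in\N}$, with $x_n\in\D_n$, whose real and imaginary parts have bounded Lip-norms, and for which $a=\pi_n(x_n)$ does not depend on $n$. They form a unital *-algebra by the $F$-quasi-Leibniz inequality. Applying the above estimate to $x_n^\ast x_n$, we get $\lim_{n\rightarrow\infty}\|\rho_n(x_n)\|=\|a\|$. Every $a\in\dom{\Lip}$ arises from such a sequence of self-adjoint elements, with $\lim_{n\rightarrow\infty}\Lip_{\D_n}(x_n)=\Lip(a)$. So $a\mapsto(\rho_n(x_n))_{n\in\N}$ is a well-defined isometric *-morphism from a dense subalgebra of $\A$ to $\B$, and it extends to $\A$. If $a\in\ball{\Lip}$, then we obtain $b_n$ by multiplying $\rho_n(x_n)$ by scalars which tend to $1$.
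\end{proof}

Our first application concerns limits under a uniform bound of the kind which appears in Gromov's compactness theorem.

\begin{corollary}
Let $F$ be subquadratic, and let $(\A_n,\Lip_n)_{n\in\N}$ converge to $(\A,\Lip)$ for $\propinquity{F}$. If there exist $K,d>0$ such that:
\begin{equation*}
\limsup_{n\rightarrow\infty}\rk{\A_n}{\ball{\Lip_n}}{\varepsilon}\leq K\varepsilon^{-d}\quad\text{for all }\varepsilon\in(0,1)\text{,}
\end{equation*}
then $\A$ is nuclear.
\end{corollary}

\begin{proof}
Embed $\A$ in $\B$ as in Lemma (\ref{ultraproduct-lemma}). For each $\varepsilon$, the ultraproduct of optimal approximating subspaces of the $\A_n$ has dimension at most $K\varepsilon^{-d}$, and is within $\varepsilon$ of every point of $\ball{\Lip}$. So $\mdim_\B(\ball{\Lip})\leq d$, and Theorem (\ref{nuclear-thm}) applies.
\end{proof}

A unital C*-algebra $\A$ is \emph{pseudo-diagonal} when its identity map is a point-norm limit of maps $\varphi\circ\psi$ through finite dimensional C*-algebras, with $\varphi$ and $\psi$ unital and positive, and $\psi$ asymptotically preserving the Jordan and Lie products. It is proven in \cite[Section 5]{Latremoliere15} that nuclear quasi-diagonal algebras are pseudo-diagonal, and that Assertion (2) below implies Assertion (3). In finite metric dimension, these sufficient conditions are necessary.

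\begin{corollary}
Let $(\A,\Lip)$ be a $(C,0)$-quasi-Leibniz quantum compact metric space of finite metric dimension. The following assertions are equivalent:
\begin{enumerate}
\item $\A$ is nuclear and quasi-diagonal,
\item $\A$ is pseudo-diagonal,
\item for all $\varepsilon>0$, the space $(\A,\Lip)$ is a limit, for the corresponding dual propinquity, of $(C(1+\varepsilon),\varepsilon)$-quasi-Leibniz quantum compact metric spaces over finite dimensional C*-algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
It remains to derive (1) from (3). The algebra $\A$ is nuclear by Theorem (\ref{nuclear-thm}), and it embeds in an ultraproduct of finite dimensional C*-algebras by Lemma (\ref{ultraproduct-lemma}). By the Choi--Effros lifting theorem, this embedding is induced by completely positive contractions, which are asymptotically multiplicative and isometric along the ultrafilter. So $\A$ is quasi-diagonal; see \cite[Chapter 7 and Appendix C]{Brown08}.
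\end{proof}

\begin{remark}
A tunnel to a C*-algebra of dimension $n$ does not come with an $n$-dimensional subspace of $\A$. Our hypothesis is therefore different from a polynomial bound on the covering numbers of \cite{Latremoliere15}, and we make no claim under such a bound alone.
\end{remark}

\section{Finitely Summable Spectral Triples and Hyperfiniteness}

A \emph{finitely summable spectral triple} $(\mathcal{A},\Hilbert,D)$ consists of a unital *-algebra $\mathcal{A}$ of bounded operators on $\Hilbert$ and a self-adjoint operator $D$, such that each $a\in\mathcal{A}$ preserves the domain of $D$ and has a bounded commutator with $D$, while $\Tr\left((1+D^2)^{-p/2}\right)<\infty$ for some $p>0$. We do not assume that $D$ defines a Lip-norm.

\begin{theorem}\label{characterization-thm}
Let $\M$ be a von Neumann algebra on a separable Hilbert space $\Hilbert$. The following assertions are equivalent:
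\begin{enumerate}
\item $\M$ is injective,
\item $\M=\mathcal{A}''$ for some finitely summable spectral triple $(\mathcal{A},\Hilbert,D)$,
\item $\M=\pi(\A)''$ for a unital representation $\pi$ of some $F$-quasi-Leibniz quantum compact metric space $(\A,\Lip)$ of finite metric dimension, with $F$ subquadratic,
\item there exist a weakly dense *-subalgebra $\mathcal{A}$ of $\M$, some $p\in[1,\infty)$, and a sequence $(P_k)_{k\in\N}$ of finite rank operators converging strongly to $1$, such that $\sup_k\|[P_k,a]\|_p<\infty$ for all $a\in\mathcal{A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). The seminorm $\Lip(a)=\|[D,a]\|$, defined on the self-adjoint part of $\mathcal{A}$, is a Leibniz seminorm on the norm closure of $\mathcal{A}$. If $\xi$ is in the domain of $D$ and $a\in\ball{\Lip}$, then $\|Da\xi\|\leq\|D\xi\|+\|\xi\|$. Hence, for $\lambda>0$, the vector $a\xi$ is within $(\|D\xi\|+\|\xi\|)/\lambda$ of the spectral subspace of $D$ for $[-\lambda,\lambda]$, whose dimension is at most:
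\begin{equation*}
(1+\lambda^2)^{p/2}\,\Tr\left((1+D^2)^{-p/2}\right)\text{.}
\end{equation*}
So $\mdim_\Hilbert(\ball{\Lip}\xi)\leq p$, and Theorem (\ref{injective-thm}) gives (1). The same theorem, with $\Xi$ the unit ball of $\Hilbert$, shows that (3) implies (1).

Assume (4), and suppose that $\M$ is not injective. We may assume that $p\geq 2$. We apply Theorem (\ref{gap-thm}) to $\mathcal{A}$ with $N=p$, and we adopt Notation (\ref{gap-notation}), so that $\gamma^{1/p}<s$. We claim that for every finite rank operator $Y$ on $\Std$:
\begin{equation}\label{Hardy-eq}
\|QY\|\leq\frac{1}{s-\gamma^{1/p}}\,\max_j\|[Y,u_j]\|_p\text{.}
\end{equation}
Indeed, moving the first letter of $u_w$ across $Y$, and using that it commutes with all the $v_j$, we get:
\begin{equation*}
\Psi_{n+1}(Y)=T\,\Psi_n(Y)+\frac{1}{m}\sum_{j=1}^m v_j\Psi_n([Y,u_j])\text{.}
\end{equation*}
By Lemma (\ref{decay-lemma}), the last term has norm at most $\gamma^{n/p}\kappa$, where $\kappa=\max_j\|[Y,u_j]\|_p$. Since $Q$ commutes with $T$ and $|T|\geq s$ on its range:
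\begin{equation*}
s\,\|Q\Psi_n(Y)\|\leq\|Q\Psi_{n+1}(Y)\|+\gamma^{n/p}\kappa\text{.}
\end{equation*}
By induction, and by Lemma (\ref{decay-lemma}) again:
\begin{equation*}
\|QY\|\leq s^{-n}\gamma^{n/p}\|Y\|_p+\kappa\sum_{l=0}^{n-1}s^{-l-1}\gamma^{l/p}\text{.}
\end{equation*}
Letting $n$ tend to infinity proves Inequality (\ref{Hardy-eq}).

For each $j$, the sequence $([P_k,u_j])_{k\in\N}$ is bounded in the Schatten class of exponent $p$ on $\Hilbert$, and tends to $0$ strongly. It thus tends to $0$ weakly in this reflexive Banach space. By Mazur's lemma, after replacing each $P_k$ by a convex combination of later terms, we may assume that $\lim_{k\rightarrow\infty}\max_j\|[P_k,u_j]\|_p=0$. Let $S$ be given by Remark (\ref{intertwiner-rmk}), and let $Y_k=SP_kS^\ast$. Then $[Y_k,u_j]=S[P_k,u_j]S^\ast$, so $\|QY_k\|$ tends to $0$ by (\ref{Hardy-eq}). Yet $QY_k$ converges strongly to $QSS^\ast\neq 0$. This contradiction proves (1).

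Last, assume (1). The constructions which follow are standard; compare with \cite{Christensen06}. An injective von Neumann algebra with separable predual is hyperfinite \cite{Connes76}, \cite[Chapter XVI]{Takesaki}. Thus $\M=\mathcal{A}''$, where $\mathcal{A}$ is the union of an increasing sequence $(\A_k)_{k\in\N}$ of finite dimensional *-algebras, with $\A_0=\C 1$. Choose finite rank projections $P_k$ increasing to $1$, such that $P_k$ commutes with $\A_k$. They satisfy (4). If we set $P_{-1}=0$ and $D=\sum_k\lambda_k(P_k-P_{k-1})$, with $\lambda_k$ increasing fast enough, then we obtain (2), since $[D,a]=[DP_k,a]$ for $a\in\A_k$.

For (3), let $\A$ be the norm closure of $\mathcal{A}$, and set:
\begin{equation*}
\Lip(a)=\sup_{k\in\N}\frac{\dist(a,\A_k)}{\delta_k}\quad\text{where}\quad\delta_k=e^{-k\dim\A_k}\text{.}
\end{equation*}
This is a Lip-norm by Rieffel's criterion, and $\mdim(\A,\Lip)=0$. It is $(2,0)$-quasi-Leibniz, because a best approximant to $a$ in $\A_k$ has norm at most $2\|a\|$.
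\end{proof}

For a finite tuple $\tau$ of operators on $\Hilbert$, Voiculescu's obstruction \cite{Voiculescu90} is:
\begin{equation*}
k_p(\tau)=\liminf_P\ \max_{a\in\tau}\|[P,a]\|_p\text{,}
\end{equation*}
where $P$ runs over the directed set of finite rank positive contractions.

\begin{corollary}\label{Schatten-cor}
Let $\tau$ be a finite tuple of operators on a separable Hilbert space. If $k_p(\tau)<\infty$ for some $p\in[1,\infty)$, then the von Neumann algebra generated by $\tau$ is hyperfinite. This is the case when $\tau$ is a Schatten class perturbation of a tuple which is block diagonal, with finite blocks.
\end{corollary}

\begin{proof}
The hypothesis provides finite rank positive contractions $P_k$ which converge strongly to $1$, with $\sup_k\|[P_k,a]\|_p<\infty$ for all $a\in\tau$. The operators $a$ with this property form a unital *-algebra, so Assertion (4) of Theorem (\ref{characterization-thm}) holds. In the block diagonal case, we take for $P_k$ the projection onto the first $k$ blocks.
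\end{proof}

We conclude with the limits of these results. The full C*-algebra of the free group on two generators has a faithful representation $\pi$ which is a direct sum of finite dimensional ones \cite[Chapter 7]{Brown08}. Taking $D$ scalar on each summand, we see that the \emph{C*-algebra} of a finitely summable spectral triple need not be nuclear. Moreover, by Voiculescu's non-commutative Weyl--von Neumann theorem, the sum of the regular representation and of infinitely many copies of $\pi$ is a compact perturbation of a block diagonal representation. So compact perturbations cannot be allowed in Corollary (\ref{Schatten-cor}).

Finally, word length gives a spectral triple over the regular representation of a free group \cite{Connes89}, with exponential growth of the eigenvalue counting function. Some growth condition is thus needed in Theorem (\ref{characterization-thm}). We do not know whether the polynomial bounds in Theorems (\ref{nuclear-thm}) and (\ref{characterization-thm}) can be relaxed to subexponential bounds, as Theorem (\ref{KV-thm}) might suggest.

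\end{document}
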